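\documentclass[oneside,final,11pt]{amsart}

\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\EP}{$c_0$EP}
\newcommand{\DA}{\mathrm{DA}}
\newcommand{\nonM}{\mathrm{non}(\mathcal M)}
\newcommand{\T}{\mathcal T}

\DeclareMathOperator{\dist}{dist}

\title{Products of compact lines and the Sobczyk property}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\theoremstyle{plain}\newtheorem{teo}{Theorem}[section]
\theoremstyle{plain}\newtheorem{lem}[teo]{Lemma}
\theoremstyle{plain}\newtheorem{cor}[teo]{Corollary}
\theoremstyle{remark}\newtheorem{rem}[teo]{Remark}

\begin{abstract}
We show that the Sobczyk property is not preserved by products of compact spaces, and we determine the compact spaces whose product with the double arrow retains it.
\end{abstract}

\maketitle

\begin{section}{Introduction}

We prove in this paper (Corollary~\ref{thm:square}) that there is a compact space $K$ such that $C(K)$ has the Sobczyk property and $C(K\times K)$ does not. A Banach space has the {\em Sobczyk property\/} if each of its subspaces isomorphic to $c_0$ is complemented. The example is the {\em double arrow space\/} $\DA=[0,1]\times\{0,1\}$, ordered lexicographically. It is a {\em compact line}, that is, a linearly ordered set whose order topology is compact. Our main result (Theorem~\ref{thm:main}) is more precise: for an arbitrary compact space $L$, the space $C(\DA\times L)$ has the Sobczyk property exactly when $C(L)$ has it and $L$ is scattered of finite height. Thus even a countable factor can destroy the property. We deduce a description of all products of Rosenthal compact lines for which it holds (Corollary~\ref{thm:classification}).

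A closed subspace $X$ of a Banach space $Z$ has the {\em $c_0$-extension property\/} (\EP) in $Z$ if every bounded operator $X\to c_0$ extends to a bounded operator $Z\to c_0$. Sobczyk's Theorem \cite{Sobczyk,Veech} says that this is so whenever $Z$ is separable, and that the norm need only be doubled. The Sobczyk property of $C(K)$ is known for several classes of nonmetrizable compacta. These include Eberlein compacta, continuous images of Valdivia compacta, and {\em $\aleph_0$-monolithic\/} compacta, in which the closure of every countable set is metrizable (see \cite{CT13} and the introduction of \cite{CT14}). Each of these classes is closed under countable products.

The problem of whether products preserve the property became a real one when Correa and Tausk \cite[Corollary~2.5]{CT14} proved it for $C(K)$, with $K$ any compact line. Their theorem says nothing about $\DA\times\DA$, because the product of a nonmetrizable compactum and an infinite one is never a continuous image of a compact line \cite{Treybig}. To our knowledge the problem has remained undecided even for this space, although we have not seen it recorded as a formal question.

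Let us mention the nearest earlier results. The sequels \cite{CT15,RT} to \cite{CT14} deal with a single line. Michalak \cite{Michalak} and Korpalski \cite{Korpalski} study spaces of continuous functions on products of lines, with the aim of distinguishing their isomorphic types. By a theorem of Cembranos \cite{Cembranos} and Freniche \cite{Freniche}, $C(K\times L)$ contains {\em some\/} complemented copy of $c_0$ whenever $K$ and $L$ are infinite. On the negative side, Korpalski and Plebanek \cite{KP}, continuing \cite{MP}, obtain uncomplemented copies of $c_0$ by attaching countably many isolated points to a separable compact line.

Our method comes from \cite{CT14}. A subspace $X$ of $C(K)$ with separable dual determines closed subsets of the line on which the evaluation functionals of $X$ are locally almost constant in norm. A measure can be moved onto such a set with its distribution function essentially unchanged there, and after this it has little effect on $X$ (\cite[Lemmas~3.5, 3.7 and 3.8]{CT14}). In a product $K\times L$, every horizontal line $K\times\{y\}$ has its own closed sets, and we use the idea in two directions. When one sequence of closed sets serves all horizontal lines, it yields positive results (Theorem~\ref{thm:positive}). For the counterexample we arrange that the sets of different horizontal lines are nested, each nowhere dense in the one before. Every level of nesting then adds to the norm of a projection. Projection constants that grow with the Cantor--Bendixson height go back to Amir \cite{Amir}, and the device of sorting the jumps of a line into countably many classes also appears in \cite{KP}.

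Section~\ref{sec:products} states the results and reduces them to Lemmas~\ref{thm:skeleton} and~\ref{thm:counter}. These two lemmas are proved in Section~\ref{sec:technical}.

\end{section}

\begin{section}{The Sobczyk property for products}\label{sec:products}

We first set up the notation. Compact spaces are nonempty and Hausdorff, Banach spaces are real, and $\N=\{1,2,\ldots\}$. We write $C(K,E)$ for the space of continuous maps from $K$ to a Banach space $E$, and we identify $C(K\times L)$ with $C\big(K,C(L)\big)$. For $f\in C(K)$ and $e\in E$, the map $t\mapsto f(t)e$ is denoted by $f\otimes e$. The $k$-th Cantor--Bendixson derivative of $L$ is $L^{(k)}$. We say that $L$ has {\em finite height\/} if $L^{(k)}=\emptyset$ for some $k\in\N$. Otherwise, whether or not $L$ is scattered, it has {\em infinite height}.

A point of a compact line is {\em right-isolated\/} if it is the maximum or has an immediate successor. For $Q\subset[0,1]$, let $\DA(Q)$ be the compact line
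\[\big([0,1]\times\{0\}\big)\cup\big(Q\times\{1\}\big),\]
ordered lexicographically. Its weight is $\vert Q\vert$ when $Q$ is infinite. Functions on $[0,1]$ are regarded as functions on $\DA(Q)$ through the first projection. For $t\in Q$, the characteristic function $\chi_t$ of $\{p:p\le(t,0)\}$ is continuous on $\DA(Q)$.

We use two elementary facts without comment. The Sobczyk property passes to closed subspaces. Also, a separable subspace of $C(K,E)$ lies in $C(K,E_0)$ for some separable closed $E_0\subset E$, and $C(K,E_0)$ is complemented in $C(K,E)$ if $E_0$ is complemented in $E$.

\begin{teo}\label{thm:main}
Let $K$ be a compact line containing a homeomorphic copy of $\DA$, and let $L$ be a compact space. The following are equivalent:
\begin{itemize}
\item[(a)] $C(K\times L)$ has the Sobczyk property;
\item[(b)] $C(K'\times L)$ has the Sobczyk property for every compact line $K'$;
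\item[(c)] $L$ has finite height and $C(L)$ has the Sobczyk property.
\end{itemize}
If $L$ has infinite height, then $C(K\times L)$ contains an uncomplemented isometric copy of $c_0$.
\end{teo}

\begin{cor}\label{thm:square}
Each of the spaces $C(\DA\times\DA)$, $C\big(\DA\times[0,1]\big)$ and $C\big(\DA\times[0,\omega^\omega]\big)$ contains an uncomplemented isometric copy of $c_0$.\qed
\end{cor}

The next theorem shows what survives for vector-valued functions. The cardinal $\mathfrak b$ is the least size of a subset of $\N^\N$ that is unbounded under eventual domination, and $\nonM$ is the least size of a nonmeager subset of the Cantor set (see \cite{Blass}).

\begin{teo}\label{thm:positive}
Let $K$ be a compact line and $E$ be a Banach space. Then $C(K,E)$ has the Sobczyk property in each of the following cases:
\begin{itemize}
\item[(a)] $E$ contains no isomorphic copy of $c_0$;
\item[(b)] $E$ is separable and the weight of $K$ is less than $\mathfrak b$.
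\end{itemize}
\end{teo}

Both theorems rest on the following two lemmas. The first is our form of the idea of \cite{CT14}.

\begin{lem}\label{thm:skeleton}
Let $K$ be a compact line, $E$ be a Banach space and $X$ be a separable closed subspace of $C(K,E)$. For $t\in K$, let $R_t:X\to E$ be the evaluation at $t$. Let $D$ be a dense subset of $K$ containing all right-isolated points. Let $(A_k)_{k\ge1}$ be operators on $E$ of norm at most $1$ that converge pointwise to the identity. Suppose that there are closed sets $H_k\subset K$ such that:
\begin{itemize}
\item[(i)] each point of $D$ belongs to $H_k$ for all large $k$;
\item[(ii)] for each $k$ there is a finite set $\mathcal F_k$ of compact operators $X\to E$ with $\dist(A_kR_t,\mathcal F_k)\le\frac16$ for all $t\in H_k$.
\end{itemize}
Then $X$ has the \EP\ in $C(K,E)$.
\end{lem}

\begin{lem}\label{thm:counter}
There is a countable family $\mathcal G$ of Cantor subsets of $[0,1]$ with the following property. If $Q\subset[0,1]$ is such that $Q\cap G$ is nonmeager in $G$ for every $G\in\mathcal G$, and if $L$ is a compact space of infinite height, then $C\big(\DA(Q)\times L\big)$ contains an uncomplemented isometric copy of $c_0$.
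\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Let $X\subset C(K,E)$ be isomorphic to $c_0$. It suffices to show that $X$ has the \EP\ in $C(K,E)$.

In case (a), let $A_k$ be the identity of $E$ for all $k$, and choose a separable closed $E_0\subset E$ with $X\subset C(K,E_0)$. Each $R_t$ is compact, since a noncompact operator on $c_0$ is an isomorphism on some copy of $c_0$ \cite{BP58}. In case (b), the Banach--Mazur theorem allows us to assume that $E$ is the space of continuous functions on the Cantor set. We then put $E_0=E$ and choose finite rank operators $A_k$ of norm $1$ converging pointwise to the identity.

In both cases every $A_kR_t$ is a compact operator from $X$ to $E_0$. The space of such operators is separable: taking adjoints embeds it in $C(B_{E_0^*},X^*)$, where $B_{E_0^*}$ is weak*-compact and metrizable and $X^*$ is separable. Let $(F_i)_{i\ge1}$ be dense in this space and put
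\[H_{k,j}=\big\{t\in K:\Vert A_kR_t-F_i\Vert\le\tfrac16\text{ for some }i\le j\big\}.\]
The function $t\mapsto\Vert A_kR_t-F_i\Vert$ is a supremum of continuous functions, so $H_{k,j}$ is closed. For fixed $k$, these sets increase with $j$ and cover $K$.

In case (a) the sets $H_{k,j}$ do not depend on $k$, and Lemma~\ref{thm:skeleton} applies with $D=K$ and $H_k=H_{k,k}$. In case (b), both the density of $K$ and the number of its clopen sets are less than $\mathfrak b$. Hence there is a set $D$ as in Lemma~\ref{thm:skeleton} with $\vert D\vert<\mathfrak b$. Choose $g\in\N^\N$ that eventually dominates each of the functions
\[k\longmapsto\min\{j:t\in H_{k,j}\},\qquad t\in D.\]
Then Lemma~\ref{thm:skeleton} applies with $H_k=H_{k,g(k)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every closed subset of a compact line admits a linear extension operator of norm one \cite[Theorem~2.4]{HL}. So $C(\DA)$ embeds isometrically in $C(K)$, and therefore $C(\DA\times L)$ embeds isometrically in $C(K\times L)$. The last assertion of the theorem now follows from Lemma~\ref{thm:counter} with $Q=[0,1]$. Since $C(L)$ embeds in $C(K\times L)$, this also shows that (a) implies (c). It is obvious that (b) implies (a).

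Assume (c). Let $K'$ be a compact line and let $X\subset C\big(K',C(L)\big)$ be isomorphic to $c_0$. Choose a separable closed unital subalgebra $Y$ of $C(L)$ with $X\subset C(K',Y)$. Then $Y$ is isometric to $C(L')$ for a metrizable continuous image $L'$ of $L$. Continuous surjections between compact spaces do not increase the height, so $L'$ is countable and of finite height. By \cite{BP60}, $Y$ is finite-dimensional or isomorphic to $c_0$. In either case $Y$ is complemented in $C(L)$, so it is enough to complement $X$ in $C(K',Y)$.

The space $C(K',Y)$ embeds in $C(K',c_0)$, which is the $c_0$-sum of countably many copies of $C(K')$. Let $K''$ be the lexicographic product $[0,\omega]\times K'$. It is a compact line, and this $c_0$-sum consists of the elements of $C(K'')$ that vanish on $\{\omega\}\times K'$. The space $C(K'')$ has the Sobczyk property by \cite[Corollary~2.5]{CT14}, or by Theorem~\ref{thm:positive} with $E=\R$. This proves (b).
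\end{proof}

We turn to products with any number of factors. A {\em Rosenthal compactum\/} is a pointwise compact set of functions of the first Baire class on a Polish space.

\begin{cor}\label{thm:classification}
Let $(K_i)_{i\in I}$ be a family of compact lines, each of which is $\aleph_0$-monolithic or contains a homeomorphic copy of $\DA$. This holds, in particular, if the lines are Rosenthal compacta. Then $C\big(\prod_{i\in I}K_i\big)$ has the Sobczyk property if and only if all the $K_i$ are $\aleph_0$-monolithic or $\prod_{i\ne j}K_i$ has finite height for some $j\in I$.
\end{cor}
\begin{proof}
A nonmetrizable separable Rosenthal compactum contains an uncountable discrete subspace or a copy of $\DA$ \cite{Todorcevic}. Separable compact lines are hereditarily separable (see \cite{CT15}), so for them only the second alternative occurs. This justifies the assertion about Rosenthal compacta.

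Suppose that all the $K_i$ are $\aleph_0$-monolithic. A copy of $c_0$ in $C\big(\prod_{i\in I}K_i\big)$ lies in the complemented subspace $C\big(\prod_{i\in J}K_i\big)$ for some countable $J\subset I$. The product over $J$ is $\aleph_0$-monolithic, so the copy is complemented by \cite[Corollary~2.7]{CT13}.

Now suppose that some $K_j$ contains a copy of $\DA$, and let $L=\prod_{i\ne j}K_i$. Any product having $K_j$ as a factor has infinite height. So we must show that the Sobczyk property holds exactly when $L$ has finite height. Necessity follows from Theorem~\ref{thm:main}. If $L$ has finite height, then none of its factors contains $\DA$, so they are all $\aleph_0$-monolithic. By the previous paragraph $C(L)$ has the Sobczyk property, and Theorem~\ref{thm:main} applies again.
\end{proof}

For the remaining lines, the answer depends on the axioms of set theory.

\begin{cor}\label{thm:weight}
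Let $\kappa$ be the least weight of a compact line $K$ for which $C\big(K\times[0,1]\big)$ fails the Sobczyk property. Then $\mathfrak b\le\kappa\le\nonM$. In particular, the existence of such a line of weight $\omega_1$ is independent of ZFC.
\end{cor}
\begin{proof}
The first inequality is Theorem~\ref{thm:positive}(b). For the second, choose in each $G\in\mathcal G$ a relatively nonmeager set of size $\nonM$, and apply Lemma~\ref{thm:counter} to the union $Q$ of these sets. The Continuum Hypothesis gives $\nonM=\omega_1$, while Martin's Axiom with $2^{\aleph_0}>\omega_1$ gives $\mathfrak b>\omega_1$.
\end{proof}

\begin{rem}
If $\mathfrak b>\omega_1$ and $\vert Q\vert=\omega_1$, then $\DA(Q)$ is not $\aleph_0$-monolithic, and yet $C\big(\DA(Q)\times[0,1]\big)$ has the Sobczyk property. Hence the hypothesis on the lines in Corollary~\ref{thm:classification} cannot be removed in ZFC. We have not determined the exact value of $\kappa$, and we do not have a full description of the products that involve such lines.
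\end{rem}

\end{section}

\begin{section}{Proofs of the two lemmas}\label{sec:technical}

We begin with the positive lemma. In \cite{CT14} the measures are pushed onto closed subsets of the line. Here we do the same thing at the level of functions, by composing with a monotone retraction.

\begin{proof}[Proof of Lemma~\ref{thm:skeleton}]
After discarding finitely many indices, we may assume that $\max K\in H_k$ for all $k$. Let $r_k(t)$ be the least element of $H_k$ that is greater than or equal to $t$.

We claim that $f\circ r_k\to f$ uniformly, for every $f\in C(K,E)$. Otherwise there are $\varepsilon>0$ and, for infinitely many $k$, points $t_k$ with
\[\big\Vert f(t_k)-f\big(r_k(t_k)\big)\big\Vert\ge\varepsilon.\]
Let $(s,s')$ be a cluster point of the pairs $\big(t_k,r_k(t_k)\big)$. Then $s\le s'$ and $f(s)\ne f(s')$, so $s<s'$. If there are points strictly between $s$ and $s'$, let $d\in D$ be one of them. If there are none, let $d=s$, which belongs to $D$. In both cases $\{(u,v):u\le d<v\}$ is a neighborhood of $(s,s')$. Hence $t_k\le d<r_k(t_k)$ for infinitely many $k$. This is impossible once $d\in H_k$, and the claim follows from (i).

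Let $Z$ be the Banach space of all bounded maps from $K$ to $E$, and define
\[P_k:C(K,E)\longrightarrow Z,\qquad P_kf=A_k\circ f\circ r_k.\]
Then $\Vert P_k\Vert\le1$. By the claim and the compactness of $f[K]$, we have $P_kf\to f$ in norm for every $f\in C(K,E)$.

For each $t\in K$, use (ii) to choose $F_{k,t}\in\mathcal F_k$ with $\Vert A_kR_{r_k(t)}-F_{k,t}\Vert\le\frac16$. Define $B_k:X\to Z$ by $(B_kx)(t)=F_{k,t}x$. Since $\mathcal F_k$ is a finite set of compact operators, $B_k$ is compact. Moreover,
\begin{equation}\label{eq:PkBk}
\big\Vert P_k\vert_X-B_k\big\Vert\le\tfrac16.
\end{equation}
Let $Y$ be the separable closed subspace of $Z$ spanned by $X$ and the ranges of all the $B_k$.

Let $T:X\to c_0$ have norm at most $1$. Extend $T$ to $Y$ by Sobczyk's Theorem, and then extend its coordinates to $Z$ by the Hahn--Banach theorem. We obtain functionals $\mu_n\in Z^*$ with $\Vert\mu_n\Vert\le2$ that converge to zero pointwise on $Y$ and satisfy $Tx=\big(\mu_n(x)\big)_{n\ge1}$ for $x\in X$. As $B_k$ is compact, $\lim_n\Vert\mu_n\circ B_k\Vert=0$ for each $k$. So there are $n_0$ and a sequence $k(n)\to\infty$ such that $\Vert\mu_n\circ B_{k(n)}\Vert\le\frac16$ for $n\ge n_0$. For $f\in C(K,E)$, set
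\[(T'f)_n=\begin{cases}\mu_n(f),&n<n_0,\\ \mu_n\big(f-P_{k(n)}f\big),&n\ge n_0.\end{cases}\]
Then $T'$ takes values in $c_0$ and $\Vert T'\Vert\le4$. By \eqref{eq:PkBk},
\[\big\Vert T'\vert_X-T\big\Vert\le\sup_{n\ge n_0}\big\Vert\mu_n\circ P_{k(n)}\vert_X\big\Vert\le\tfrac16+2\cdot\tfrac16=\tfrac12.\]
Apply the same procedure to $T-T'\vert_X$, and continue in this way. The sum of the resulting series is an extension of $T$ of norm at most $8$.
\end{proof}

The proof of Lemma~\ref{thm:counter} needs some notation and three auxiliary lemmas. For a finite sequence $\sigma$ of elements of $\N$, we denote by $\vert\sigma\vert$ its length, by $\sigma(1)$ its first term, by $\sigma\vert m$ its initial segment of length $m$, and by $\sigma k$ the sequence obtained by appending $k$. Consider the tree
\[\T=\big\{\sigma:1\le\vert\sigma\vert\le\sigma(1)\big\}.\]
Its maximal elements are the sequences with $\vert\sigma\vert=\sigma(1)$.

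Let $\mathcal V$ be the set of open intervals with rational endpoints. Put $G_\emptyset=[0,1]$. By recursion on $\vert\sigma\vert$, choose Cantor sets $G_{\sigma k}\subset G_\sigma$, for $k\in\N$, such that:
\begin{itemize}
\item each $G_{\sigma k}$ is nowhere dense in $G_\sigma$;
\item every $V\in\mathcal V$ that meets $G_\sigma$ contains $G_{\sigma k}$ for some $k$.
\end{itemize}
This is possible because $\mathcal V$ is countable and every nonempty open subset of a perfect set contains a relatively nowhere dense Cantor set. The family required in Lemma~\ref{thm:counter} will be
\[\mathcal G=\{G_\sigma:\sigma\in\T\}.\]
A {\em gap\/} of a Cantor set $G\subset\R$ is a bounded connected component of $\R\setminus G$.

\begin{lem}\label{thm:gaps}
Let $G$ be a Cantor set which is a nowhere dense subset of a closed set $G'\subset\R$, and let $V$ be an open set meeting $G$. Then there are infinitely many gaps $I$ of $G$ that meet $G'$ and satisfy $\overline I\subset V$.
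\end{lem}
\begin{proof}
The set $G\cap V$ is uncountable, so it contains a two-sided limit point of $G$. Hence there are arbitrarily short intervals $[a,b]\subset V$ with $a,b\in G$ and $\left]a,b\right[\cap G\ne\emptyset$. For each of them, $\left]a,b\right[$ contains a point of $G'\setminus G$. This point lies in a gap of $G$ contained in $\left]a,b\right[$.
\end{proof}

The next lemma is the core of the counterexample. It produces sums of $M$ terms that all have a common peak, but on which a weak*-null sequence cannot always be much larger than its norm.

\begin{lem}\label{thm:nested}
There are maximal elements $\tau_n$ of $\T$ and continuous functions $h_{n,m}:[0,1]\to[0,1]$, for $n\ge1$ and $1\le m\le\vert\tau_n\vert$, with the following properties.
\begin{itemize}
\item[(A)] For each $n$, there is a point at which $h_{n,m}=1$ for all $m$.
\item[(B)] If $n\ne j$ and $\tau_n\vert m=\tau_j\vert m$, then $h_{n,m}h_{j,m}=0$.
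\item[(C)] Let $Q\subset[0,1]$ be such that $Q\cap G_\sigma$ is nonmeager in $G_\sigma$ for all $\sigma\in\T$. Let $(e_\sigma)_{\sigma\in\T}$ lie in the unit ball of a Banach space $E$, and set
\[y_n=\sum_{m=1}^{\vert\tau_n\vert}h_{n,m}\otimes e_{\tau_n\vert m}\in C\big(\DA(Q),E\big).\]
Let $(\mu_n)_{n\ge1}$ be weak*-null in $C\big(\DA(Q),E\big)^*$, with $\Vert\mu_n\Vert\le c$. Then for every $M\in\N$ there is $n$ with $\vert\tau_n\vert=M$ and $\vert\mu_n(y_n)\vert\le c+1$.
\end{itemize}
\end{lem}
\begin{proof}
Consider the pairs $(\tau,V)$ in which $\tau$ is a maximal element of $\T$ and $V\in\mathcal V$ meets $G_\tau$. List them as $(\tau_n,V_n)_{n\ge1}$, with every pair repeated infinitely often.

We choose intervals by recursion on $n$. At step $n$, write $M=\vert\tau_n\vert$ and use Lemma~\ref{thm:gaps} to choose $I_{n,M},I_{n,M-1},\ldots,I_{n,1}$, in this order, so that:
\begin{itemize}
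\item $I_{n,m}$ is a gap of $G_{\tau_n\vert m}$ that meets $G_{\tau_n\vert(m-1)}$;
\item $\overline{I_{n,M}}\subset V_n$, and $\overline{I_{n,m}}\subset I_{n,m+1}$ for $m<M$;
\item $I_{n,m}$ differs from the finitely many intervals chosen at earlier steps.
\end{itemize}
Let $h_{n,m}:[0,1]\to[0,1]$ be a continuous function that vanishes outside $I_{n,m}$ and attains the value $1$. For $m\ge2$, we also require it to be equal to $1$ on a neighborhood of $\overline{I_{n,m-1}}$. Then (A) holds at any point where $h_{n,1}=1$. Property (B) holds because distinct gaps of one set are disjoint.

To prove (C), fix $M$. For $\sigma\in\T$ and $N\in\N$, set
\[S(\sigma,N)=\big\{t\in Q\cap G_\sigma:\vert\mu_n(\chi_t\otimes e_\sigma)\vert\le\tfrac1{2M}\text{ for all }n\ge N\big\}.\]
Since $(\mu_n)_{n\ge1}$ is weak*-null, the union of these sets over $N$ is $Q\cap G_\sigma$. This set is nonmeager in $G_\sigma$. Hence, for each $\sigma$, some $S(\sigma,N)$ is dense in a nonempty relatively open subset of $G_\sigma$.

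We define $\sigma_m\in\T$, $N_m\in\N$ and $U_m\in\mathcal V$ for $m=1,\ldots,M$. Start with $U_0=\R$ and the one-term sequence $\sigma_1=(M)$. Given $\sigma_m$ with $G_{\sigma_m}\subset U_{m-1}$, choose $N_m$ and an interval $U_m\subset U_{m-1}$ meeting $G_{\sigma_m}$ such that
\begin{equation}\label{eq:dense}
G_{\sigma_m}\cap U_m\subset\overline{S(\sigma_m,N_m)}.
\end{equation}
If $m<M$, choose $k$ with $G_{\sigma_mk}\subset U_m$ and put $\sigma_{m+1}=\sigma_mk$. The sequence $\sigma_M$ is maximal in $\T$. So there is $n\ge\max_mN_m$ with $(\tau_n,V_n)=(\sigma_M,U_M)$.

For each $m$ we have $\overline{I_{n,m}}\subset U_M\subset U_m$, so both endpoints of the gap $I_{n,m}$ lie in $G_{\sigma_m}\cap U_m$. By \eqref{eq:dense}, there are points $s_m,t_m\in S(\sigma_m,N_m)$ arbitrarily close to its left and right endpoints, respectively. They lie outside the gap, so $I_{n,m}\subset\left]s_m,t_m\right[$. For $m<M$, we take them so close to the endpoints that $h_{n,m+1}=1$ on $[s_m,t_m]$. Put $g_m=\chi_{t_m}-\chi_{s_m}$ and $g_0=0$. Then, as functions on $\DA(Q)$,
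\begin{equation}\label{eq:interlace}
0\le g_{m-1}\le h_{n,m}\le g_m\le1,\qquad m=1,\ldots,M.
\end{equation}

Let $z=\sum_{m=1}^Mg_m\otimes e_{\sigma_m}$. This is a signed sum of $2M$ terms of the form $\chi_t\otimes e_{\sigma_m}$ with $t\in S(\sigma_m,N_m)$, so $\vert\mu_n(z)\vert\le1$. On the other hand, \eqref{eq:interlace} gives, for every $p\in\DA(Q)$,
\[\Vert z(p)-y_n(p)\Vert\le\sum_{m=1}^M\big(g_m(p)-h_{n,m}(p)\big)\le\sum_{m=1}^M\big(g_m(p)-g_{m-1}(p)\big)\le1.\]
Therefore $\vert\mu_n(y_n)\vert\le c+1$.
\end{proof}

\begin{lem}\label{thm:tree}
If $L$ is a compact space of infinite height, then there are continuous functions $b_\sigma:L\to[0,1]$, for $\sigma\in\T$, such that:
\begin{itemize}
\item[(i)] each $b_\sigma$ attains the value $1$;
\item[(ii)] if $\tau$ properly extends $\sigma$, then $b_\sigma=1$ wherever $b_\tau>0$;
\item[(iii)] if neither of $\sigma$ and $\tau$ extends the other, then $b_\sigma b_\tau=0$.
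\end{itemize}
\end{lem}
\begin{proof}
Suppose that $y$ is a point of an open set $O$ and an accumulation point of each of the sets $F_1,F_2,\ldots$. Then $O\setminus\{y\}$ contains pairwise disjoint open sets $O_k$ with $O_k\cap F_k\ne\emptyset$. Indeed, put $W_0=O$. At step $k$, pick $y_k\in F_k\cap W_{k-1}$ different from $y$, and choose disjoint open subsets $O_k\ni y_k$ and $W_k\ni y$ of $W_{k-1}$.

By compactness, there is a point $y_\infty$ in $\bigcap_kL^{(k)}$. The observation gives pairwise disjoint open sets $O_{(k)}\subset L\setminus\{y_\infty\}$ with $O_{(k)}\cap L^{(k-1)}\ne\emptyset$. Suppose that an open set $O_\sigma$ has been defined and contains a point $y\in L^{(j)}$, where $j=\sigma(1)-\vert\sigma\vert$. Choose a continuous $b_\sigma:L\to[0,1]$ that vanishes outside $O_\sigma$ and equals $1$ on an open neighborhood $O$ of $y$. If $j\ge1$, the observation gives pairwise disjoint open sets $O_{\sigma k}\subset O$ that meet $L^{(j-1)}$. This recursion produces functions satisfying (i)--(iii).
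\end{proof}

\begin{proof}[Proof of Lemma~\ref{thm:counter}]
Use Lemma~\ref{thm:nested} with $E=C(L)$ and $e_\sigma=b_\sigma$, where the $b_\sigma$ come from Lemma~\ref{thm:tree}. Set
\[x_n=\frac{y_n}{\vert\tau_n\vert}=\frac1{\vert\tau_n\vert}\sum_{m=1}^{\vert\tau_n\vert}h_{n,m}\otimes b_{\tau_n\vert m}\in C\big(\DA(Q)\times L\big).\]
These functions are nonnegative. By (A), (i) and (ii), each $x_n$ takes the value $1$ at some point $w_n$.

If $\tau_n$ extends or equals $\sigma$, then $\vert\tau_n\vert=\sigma(1)$. Hence, for $(p,y)\in\DA(Q)\times L$, property (B) gives
\[\sum_{n\ge1}x_n(p,y)=\sum_{\sigma\in\T}\frac{b_\sigma(y)}{\sigma(1)}\sum_{n:\,\tau_n\supseteq\sigma}h_{n,\vert\sigma\vert}(p)\le\sum_{\sigma\in\T}\frac{b_\sigma(y)}{\sigma(1)}.\]
By (iii), the sequences $\sigma$ with $b_\sigma(y)>0$ form a chain. They therefore share a first term $M$, and there are at most $M$ of them. It follows that $\sum_nx_n\le1$ everywhere. In particular $x_j(w_n)=0$ for $j\ne n$, and
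\[\Big\Vert\sum_na_nx_n\Big\Vert=\max_n\vert a_n\vert\]
for every finitely supported scalar sequence $(a_n)_{n\ge1}$. Thus the $x_n$ span an isometric copy of $c_0$.

If this copy were complemented, there would be a weak*-null sequence of functionals $\mu_n$, bounded by some constant $c$, with $\mu_n(x_n)=1$ for all $n$. Then $\mu_n(y_n)=\vert\tau_n\vert$, and (C) would give $M\le c+1$ for every $M\in\N$. This contradiction completes the proof.
\end{proof}

We close with three further consequences of the construction.

\begin{rem}
Patterson \cite{Patterson} used extension operators to complement the isometric copies of $c_0$ in $C(\DA)$. Her argument shows that $\DA\times L$ has a closed subset with no bounded linear extension operator whenever $L$ has infinite height. Let $F$ be the set of cluster points of $(w_n)_{n\ge1}$. Every $x_n$ vanishes on $F$. If $\mathcal E$ were an extension operator for $F$, then
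\[f\longmapsto\sum_n\big(f-\mathcal E(f\vert_F)\big)(w_n)\,x_n\]
would be a bounded projection onto the closed span of the $x_n$.
\end{rem}

\begin{rem}
The Sobczyk property is not preserved by $c_0$-sums either. For $L=[0,\omega^\omega]$, the functions $x_n$ lie in the complemented subspace of $C(\DA\times L)$ consisting of the functions that vanish on $\DA\times\{\omega^\omega\}$. So this subspace fails the property. It is the $c_0$-sum of the spaces $C(\DA\times L_k)$, where $L_1=[0,\omega]$ and $L_k=\left]\omega^{k-1},\omega^k\right]$ for $k\ge2$. Each of these spaces has the property, by Theorem~\ref{thm:main}.
\end{rem}

\begin{rem}
In \cite[Theorem~2.4]{CT14} the Sobczyk property of $C(K)$ is derived from the \EP\ of all subspaces with separable dual. The space $C(\DA,\ell_2)$ has the first property, by Theorem~\ref{thm:positive}, but not the second.

To see this, let $(e_\sigma)_{\sigma\in\T}$ be an orthonormal basis of $\ell_2$, and let $X$ be the closed span of the functions $h_{n,m}\otimes e_{\tau_n\vert m}$. By (B), the generators with a given $\tau_n\vert m=\sigma$ span a copy of $c_0$. These copies form a Schauder decomposition of $X$ whose blocks satisfy an upper $\ell_2$-estimate. The decomposition is therefore shrinking, and $X^*$ is separable. Choose $p_n\in\DA$ as in (A) and set
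\[x_n^*(f)=\vert\tau_n\vert^{-1/2}\sum_{m=1}^{\vert\tau_n\vert}\big\langle f(p_n),e_{\tau_n\vert m}\big\rangle,\qquad f\in X.\]
Then $\Vert x_n^*\Vert\le1$. By (B), $x_n^*$ vanishes on $h_{j,m}\otimes e_{\tau_j\vert m}$ whenever $j\ne n$. Hence $(x_n^*)_{n\ge1}$ defines an operator $X\to c_0$. Since $x_n^*(y_n)=\vert\tau_n\vert^{1/2}$, property (C) shows that this operator has no bounded $c_0$-valued extension to $C(\DA,\ell_2)$.
\end{rem}

\end{section}

\end{document}
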